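\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\title{\textbf{On the Schottky problem for Prym varieties\\ and the Ceresa cycle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the Prym loci of double covers, \'etale or ramified, by an Abel--Jacobi invariant. Suppose that a Hodge generic family of abelian varieties $A$ of dimension $g$ carries a non-torsion normal function in $\bigwedge^2_0H^1(A)\otimes H^1(B)$, where $B$ is an abelian variety of dimension $h$ with $\Hom(A,B)=0$. We prove that the family has at most $2g+h-1$ moduli. If equality holds and $h\geq 2$, then up to isogeny $A$ is the Prym variety of a double cover and $B$ is the Jacobian of its base. We reconstruct the cover from the normal function, using the Ax--Schanuel theorem and a converse to the Rauch variational formula.
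\end{abstract}

\section{Introduction}

The \emph{Schottky problem} and the \emph{Prym--Schottky problem} ask for properties that single out the Jacobian locus $\mathcal J_g$ and the Prym locus $\mathcal P_g$ in the moduli space $\mathcal A_g$ of principally polarized abelian varieties. The two have been linked since the work of Schottky and Jung. If $\widetilde C\to C$ is an \'etale double cover of a curve of genus at least two, then $J(\widetilde C)$ has vanishing theta nulls, and it is isogenous to the product of $J(C)$ and the Prym variety $P$.

A classical method is to find a property of the varieties in question, and then to bound the dimension of the locus where it holds. Andreotti and Mayer \cite{AM} showed in this way that $\mathcal J_g$ is a component of the locus where $\dim\operatorname{Sing}\Theta\geq g-4$, and Debarre \cite{De} proved the analogue for $\mathcal P_g$. Agostini and Chua \cite{AC} showed that genus five Jacobians with a vanishing theta null form a component of the locus where the tangent cone at the theta null has rank at most three. Such results do not exclude other components of equal or larger dimension. Characterizations of Prym varieties without extra components were obtained through integrable systems, by Krichever \cite{Kr} for two branch points and by Grushevsky and Krichever \cite{GrK} in the \'etale case. Like the recent results on Jacobians in \cite{GS,MP}, they are statements about the theta divisor.

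Here we use a different property, which makes sense for any number of branch points. Given a polarized abelian variety $A$ and an abelian variety $B$, consider the Hodge structure
\begin{equation}
\VV={\textstyle\bigwedge^2_0}H^1(A)\otimes H^1(B)\subseteq H^3(A\times B),
\end{equation}
where the subscript denotes the primitive part. Let $J(A,B)=(F^2\VV)^*/\VV_{\mathbb Z}^*$ be its intermediate Jacobian. A homologically trivial one-cycle on $A\times B$ has an Abel--Jacobi invariant in $J(A,B)$, and a family of such cycles gives an admissible normal function \cite{Sa}. For a very general double cover, the Ceresa cycle \cite{Ce} of $\widetilde C$ has a non-torsion invariant in $J(P,J(C))$; see Proposition \ref{prop:ceresa}. If $C$ has genus $h$ and $P$ has dimension $g$, then there are $r=2(g+1-h)$ branch points, and the moduli space $\mathcal R_{h,r}$ of these covers has dimension
\begin{equation}
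3h-3+r=2g+h-1.
\end{equation}

Our main result says that no family with such an invariant is larger, and that no other family is as large. We call a family of polarized abelian varieties of dimension $g$ \emph{Hodge generic} if its very general member has Mumford--Tate group $\operatorname{GSp}_{2g}$.

\begin{theorem}\label{thm:main}
Let $S$ be a smooth connected complex variety. Let $A\to S$ be a Hodge generic polarized abelian scheme of relative dimension $g\geq2$, with generically finite moduli map. Let $B\to S$ be an abelian scheme of relative dimension $h$, with $\Hom(A_s,B_s)=0$ for very general $s$. If there is a non-torsion admissible normal function $\nu$ with values in $J(A,B)$, then
\begin{equation}\label{eq:bound}
\dim S\leq 2g+h-1.
\end{equation}
Suppose that equality holds and that $h\geq2$. Then $h\leq g+1$ and, after a generically finite base change, there is a family of double covers $\widetilde C\to C$ over $S$, dominating $\mathcal R_{h,r}$ for $r=2(g+1-h)$, such that $A$ is isogenous to its Prym variety and $B$ is isogenous to $J(C)$.
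\end{theorem}

No curve appears in the hypotheses, $\nu$ is not assumed to come from a cycle, and nothing is assumed about the variation of $B$. The bound is attained whenever $2\leq h\leq g+1$ and $2g+h-1\leq\dim\mathcal A_g$, because then the Prym map is generically finite \cite{Be,LO} with Hodge generic image \cite{BP}.

For \'etale covers we obtain the following solution of the Prym--Schottky problem up to isogeny. A \emph{Hecke translate} of $\mathcal P_g$ is an irreducible component of its image under a Hecke correspondence.

\begin{corollary}\label{cor:prym}
Let $Z\subseteq\mathcal A_g$ be a closed irreducible Hodge generic subvariety of dimension at least $3g$. The following are equivalent.
\begin{enumerate}
\item $Z$ is a Hecke translate of the Prym locus $\mathcal P_g$.
\item For very general $A\in Z$ there are an abelian variety $B$, with $\dim B\leq g+1$ and $\Hom(A,B)=0$, and a homologically trivial one-cycle on $A\times B$ whose invariant in $J(A,B)$ is not torsion.
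\end{enumerate}
\end{corollary}

Hecke translates cannot be avoided, since the second condition is invariant under isogeny. Unlike the criterion of \cite{GrK}, this one applies to families and not to a single period matrix. For families with at least $g$ moduli, Hodge genericity follows from the condition $\operatorname{End}(A_s)=\mathbb Z$ for very general $s$ \cite[\S8]{ACZ}. We do not classify the case of equality for $h=1$.

The closest earlier results concern the Abel--Jacobi map on one given family. Nori \cite{No} proved that it is torsion on the Griffiths group of a very general abelian variety of dimension at least four. Pirola \cite{Pi} used this to show that curves on such a variety have genus greater than $\binom g2$, a number that matches \eqref{eq:bound}. Collino and Pirola \cite{CP} computed the infinitesimal invariant of the Ceresa cycle and recovered a plane quartic from it. Cycles and curves on general Prym varieties were studied in \cite{Fa,NP}. In Theorem \ref{thm:main} the family is unknown, and the main task is to produce a curve.

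The proof studies the loci in $S$ along which some holomorphic one-forms have constant periods. Applying the Ax--Schanuel theorem to such loci is an idea of Andr\'e, Corvaja, Zannier and Gao \cite{ACZ}; see also \cite{GZ} for its use with normal functions. In Section \ref{sec:AS} it gives \eqref{eq:bound}, together with a finiteness statement. In the case of equality, Griffiths transversality becomes a commutation relation between square matrices. In Section \ref{sec:curve} we show that their eigenvectors sweep out a curve of rank one deformations. In Section \ref{sec:cover} we prove that this curve varies according to Rauch's formula \cite{Ra}. This forces a double cover of it to be a smooth canonical curve, with the periods of $A$ and $B$.

\section{Preliminaries}\label{sec:prelim}

We keep the hypotheses of Theorem \ref{thm:main} and put $n=\dim S$. We may replace $S$ by a dense open subset or by a finite \'etale cover. In particular we assume that $S$ is quasiprojective and that the period map of $A$ is an immersion. Write $H$ and $H'$ for the variations $H^1(A)$ and $H^1(B)$, and $F$ and $F'$ for their Hodge bundles.

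On a small ball $S_0\subseteq S$, choose flat Lagrangian decompositions $H_\CC=W\oplus V$ and $H'_\CC=W'\oplus V'$, with $V=W^*$ and $V'=W'^*$, such that
\begin{equation}
F_s=\{\hat\omega=\omega+\tau(s)\omega\mid\omega\in W\},\qquad
F'_s=\{\hat\beta=\beta+\sigma(s)\beta\mid\beta\in W'\}.
\end{equation}
The period matrices $\tau\in\Sym^2V$ and $\sigma\in\Sym^2V'$ are viewed both as linear maps and as bilinear forms. Throughout, $\omega,\eta$ denote elements of $W$ and $\beta$ denotes an element of $W'$. For $v\in V$, the square $v^2$ is the map $\omega\mapsto v(\omega)v$.

Lift $\nu$ to a holomorphic family of linear forms $\lambda$ on $F^2\VV$. Giving $\lambda$ amounts to giving the three tensors
\begin{equation}
\Psi(\omega,\eta,\beta)\in\CC,\qquad \Phi^\beta\in\mathfrak{sl}(W),\qquad X(\omega,\eta)\in W'
\end{equation}
defined, for $v\in\omega^\perp\subseteq V$ and $w\in V'$, by
\begin{align*}
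\Psi(\omega,\eta,\beta)&=\lambda(\hat\omega\wedge\hat\eta\otimes\hat\beta),\\
v(\Phi^\beta\omega)&=\lambda(\hat\omega\wedge v\otimes\hat\beta),\\
w(X(\omega,\eta))&=\lambda(\hat\omega\wedge\hat\eta\otimes w).
\end{align*}
Griffiths transversality says that $d(\lambda(\Omega))=\lambda(\nabla\Omega)$ for sections $\Omega$ of $F^3\VV$. Explicitly,
\begin{equation}\label{eq:trans}
d\Psi(\omega,\eta,\beta)=d\tau(\eta,\Phi^\beta\omega)-d\tau(\omega,\Phi^\beta\eta)+d\sigma(\beta,X(\omega,\eta)).
\end{equation}
Let $T=T_sS$, and denote the derivative along $\xi\in T$ by a subscript. By assumption $\xi\mapsto\tau_\xi$ is injective. The exterior derivative of \eqref{eq:trans} shows that the expression
\begin{equation}\label{eq:sym}
\tau_\xi(\eta,\Phi^\beta_\zeta\omega)-\tau_\xi(\omega,\Phi^\beta_\zeta\eta)+\sigma_\xi(\beta,X_\zeta(\omega,\eta))
\end{equation}
\emph{is symmetric in} $\xi,\zeta\in T$. Adding a scalar to $\Phi^\beta_\zeta$ does not change it. This symmetry is a relative of the cubic condition of Donagi and Markman \cite{DM}, and $X_\zeta(\omega,\eta)$ plays the role of the adjoint form of \cite{CP}.

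If $\Omega$ is a section of $F^2\VV$ with $\nabla_\xi\Omega\in F^2\VV$, then Griffiths' \emph{infinitesimal invariant} \cite{Gr} is
\begin{equation}
\delta\nu(\xi\otimes\Omega)=\xi(\lambda(\Omega))-\lambda(\nabla_\xi\Omega).
\end{equation}
It depends only on $\nu$, $\xi$ and the class of $\Omega(s)$ modulo $F^3$. It is algebraic on $S$, because the connection and the Hodge filtration of an admissible variation are algebraic.

We end this section by checking that double covers do provide normal functions.

\begin{proposition}\label{prop:ceresa}
Let $g,h\geq2$. The normal function in $J(P,J(C))$ defined by the Ceresa cycle of $\widetilde C$, on a finite cover of $\mathcal R_{h,r}$, is not torsion.
\end{proposition}

\begin{proof}
On the Torelli group, the monodromy of the Ceresa normal function is twice the Johnson homomorphism \cite{Ha}. Choose two nonseparating curves $c,c'$ on $C$ which bound a subsurface of genus one, with handle $a,b$. Choose the cover to be unbranched and trivial over this subsurface; one such cover suffices, since $\mathcal R_{h,r}$ is connected. The bounding pair map of $(c,c')$ lifts to a product of two bounding pair maps of $\widetilde C$. By \cite{Jo}, its Johnson image is $\pm(a_1\wedge b_1\wedge c_1+a_2\wedge b_2\wedge c_2)$, where the indices label the two lifts. With the notation $x^\pm=x_1\pm x_2$, the component in $\bigwedge^2H_1(P)\otimes H_1(C)$ is
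\begin{equation*}
\pm\tfrac14\left(b^-\wedge c^-\otimes a^++c^-\wedge a^-\otimes b^++a^-\wedge b^-\otimes c^+\right).
\end{equation*}
The classes $a^+,b^+,c^+$ are independent. The bivector $a^-\wedge b^-$ has rank two, so it is not a multiple of the polarization. Hence the primitive part is nonzero, and the normal function cannot be torsion.
\end{proof}

\section{Loci with constant periods}\label{sec:AS}

The normal function corresponds to an admissible extension $\mathbb E$ of $\QQ(0)$ by $\VV(2)$. The local period map of $H\oplus H'\oplus\mathbb E$ is $\varphi=(\tau,\sigma,\Psi,\Phi,X)$. We call $s$ \emph{generic} if the Mumford--Tate group of this mixed Hodge structure at $s$ is as large as possible. The other points form a countable union of proper analytic subsets. So if an irreducible analytic set contains a generic point, then generic points are dense in it.

We use two known results. Let $\Lambda\subseteq S_0$ be a locally closed irreducible analytic set containing a generic point $s$. Let $S'\subseteq S$ be its Zariski closure, $\mathbf N$ the connected algebraic monodromy group of the smooth locus of $S'$, and $O=\mathbf N(\CC)\cdot\varphi(s)$. First, $\mathbf N$ is a normal subgroup of the Mumford--Tate group at $s$, contained in its derived group \cite[\S5]{An}. Second, if $S'$ is smooth at $s$, then $\varphi$ maps a neighborhood of $s$ in $S'$ to $O$, and the \emph{Ax--Schanuel theorem} of Gao--Klingler \cite[Theorem 1.1]{GK} and Chiu \cite{Ch} gives
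\begin{equation}\label{eq:AS}
\dim\Lambda\leq\dim S'-\operatorname{codim}_O\overline{\varphi(\Lambda)},
\end{equation}
where the bar denotes the Zariski closure.

\begin{lemma}\label{lem:orbit}
In proving Theorem \ref{thm:main} we may assume the following. Whenever $\dim\Lambda>0$, the orbit $O$ is given in our coordinates by a condition $\sigma\in\Sigma$, for a smooth variety $\Sigma$, with $\tau,\Psi,\Phi,X$ arbitrary.
\end{lemma}

\begin{proof}
The Mumford--Tate Lie algebra $\mathfrak m$ of $H_s\oplus H'_s$ is reductive and surjects onto $\mathfrak{gsp}(H_s)$. So it has an ideal $\mathfrak s$ mapping isomorphically to $\mathfrak{sp}(H_s)$. We claim that $\mathfrak s$ acts trivially on $H'_s$. The Hodge grading is the sum of its component in $\mathfrak s_\CC$ and an operator commuting with $\mathfrak s$. It has just two eigenvalues on $H'_s$, differing by one, so every irreducible $\mathfrak s$-constituent of $H'_s$ is trivial or standard. The space $M=\Hom_{\mathfrak s}(H_s,H'_s)$ is a Hodge structure of weight zero, and $H_s\otimes M$ embeds in $H'_s$. Therefore $M$ has type $(0,0)$, and it vanishes because $\Hom(A_s,B_s)=0$.

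The Lie algebra $\mathfrak u$ of the unipotent radical of the mixed Mumford--Tate group is a Hodge substructure of $\VV(2)_s$. By the claim, it corresponds to $\bigwedge^2_0H\otimes H''$ for a subvariation $H''\subseteq H'$. The quotient $\mathbb E_s/\mathfrak u$ has reductive Mumford--Tate group, so it splits. Hence $H''\neq0$, and a multiple of $\nu$ comes from the isogeny factor of $B$ given by $H''$. If this factor is proper, then \eqref{eq:bound} for it implies the strict inequality for $B$. So we may assume $H''=H'$.

Now let $\dim\Lambda>0$. The family $A$ is not isotrivial on $S'$, so $\mathbf N$ acts nontrivially on $H_s$. By normality, the image of $\operatorname{Lie}\mathbf N$ in $\mathfrak m$ contains $\mathfrak s$, and then $\operatorname{Lie}\mathbf N$ contains $\mathfrak s\cdot\mathfrak u=\mathfrak u$. The group of $\mathfrak s_\CC$ fixes $F'$ and is transitive on the Lagrangians $F$, and the group of $\mathfrak u_\CC$ is transitive on the forms $\lambda$.
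\end{proof}

For nonzero $\omega,\beta$ and a plane $U\subseteq W$ with basis $\omega,\eta$, define maps on $S_0$ by
\begin{equation}
f_{\omega,\beta}=(\tau\omega,\ \sigma\beta,\ \Phi^\beta\omega\bmod\omega),\qquad
f_U=(\tau\omega,\ \tau\eta,\ X(\omega,\eta)).
\end{equation}
Each takes values in a vector space of dimension $2g+h-1$; for $f_U$ this uses the symmetry of $\tau$.

\begin{proposition}\label{prop:finite}
We have $n\leq2g+h-1$. For all $\omega,\beta,U$, every generic point of $S_0$ is isolated in its fiber under $f_{\omega,\beta}$, and in its fiber under $f_U$.
\end{proposition}

\begin{proof}
We first show that generic points are isolated in the fibers of $(\tau|_U,\sigma\beta)$, which implies the bound on $n$. Suppose that $\Lambda$ is a positive-dimensional component of such a fiber, containing a generic point $s$. Moving $s$, we may assume that it is smooth on $S'$ and lies on no other component. Let $c\leq h$ be the codimension at $\sigma(s)$ of $\{\sigma\in\Sigma\mid\sigma\beta=\sigma(s)\beta\}$ in $\Sigma$. The equations of the fiber define a subset of codimension $2g-1+c$ in the smooth variety $O$, so
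\begin{equation}\label{eq:lower}
\dim\Lambda\geq\dim S'-(2g-1+c).
\end{equation}
By \eqref{eq:trans}, the function $\Psi(\omega,\eta,\beta)$ is also constant on $\Lambda$. Thus $\overline{\varphi(\Lambda)}$ has codimension at least $2g+c$ in $O$, and \eqref{eq:AS} contradicts \eqref{eq:lower}.

Next let $\Lambda$ be an irreducible curve through a generic point in a fiber of $f_{\omega,\beta}$, and choose $s$ and $c$ as above. Since $s$ is isolated in its fiber under $(\tau|_U,\sigma\beta)$, the count that gave \eqref{eq:lower} now gives $\dim S'\leq2g-1+c$. But $\overline{\varphi(\Lambda)}$ has codimension at least $g+c+(g-1)$ in $O$, which contradicts \eqref{eq:AS}. For a curve in a fiber of $f_U$ the codimension is at least $2g-1+h\geq\dim S'$, and we conclude in the same way.
\end{proof}

From now on, \emph{general} $s$ means outside a proper analytic subset, and we shrink $S_0$ when convenient.

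\begin{lemma}\label{lem:corank}
For general $s$ and every $k\geq1$, the locus where $\dim\ker d_sf_{\omega,\beta}\geq k$ has codimension at least $k$ in $\PP(W)\times\PP(W')$. The locus where $\dim\ker d_sf_U\geq k$ has codimension at least $k$ in $\operatorname{Gr}(2,W)$.
\end{lemma}

\begin{proof}
Consider the map $(s,\omega,\beta)\mapsto(f_{\omega,\beta}(s),\omega,\beta)$. Its differential has kernel $\ker d_sf_{\omega,\beta}$. Let $D$ be a component of the locus where this kernel has dimension at least $k$. The locus is a cone in $\omega$ and in $\beta$, so the image of $D$ in $S_0$ is analytic, and we may assume that it is all of $S_0$. Choose a smooth point of $D$, over a generic point, where the restriction of the map to $D$ has maximal rank. By Proposition \ref{prop:finite} the restriction is an immersion there. So the kernel meets the tangent space of $D$ trivially, and $D$ has codimension at least $k$. The same then holds for its general fiber over $S_0$. The proof for $f_U$ is identical.
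\end{proof}

\section{A curve of rank one deformations}\label{sec:curve}

For the rest of the proof we assume that $n=2g+h-1$ and $h\geq2$. Since $n\leq\binom{g+1}2$, we have $g\geq4$. We call $\xi\in T$ \emph{special} if
\begin{equation}
\tau_\xi=v^2\neq0\qquad\text{and}\qquad X_\xi(\omega,\eta)=0\ \text{ for all }\omega,\eta\in v^\perp.
\end{equation}
The corresponding points $[v]$ form a closed subset of $\PP(V)$, and we want to find a curve in it. Let $\Delta(\omega,\beta)$ be the determinant of
\begin{equation}
T\oplus\CC\to V'\oplus V\oplus W,\qquad(\xi,c)\mapsto(\sigma_\xi\beta,\ \tau_\xi\omega,\ \Phi^\beta_\xi\omega+c\omega).
\end{equation}
The kernel of this map is isomorphic to $\ker d_sf_{\omega,\beta}$, so $\Delta$ is a nonzero polynomial for general $s$. We study it first for fixed $\beta$, and then for fixed $\omega$.

\subsection{Fixing a form on $B$}

The next lemma is a form of the linear degeneracy of multiple characteristics in systems of conservation laws; compare \cite{Bo,VF}.

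\begin{lemma}\label{lem:hessian}
Let $E$ be a vector space with a nondegenerate symmetric form, and let $G$ be a holomorphic map from an open subset of $E$ to $E$. Suppose that $N=dG$ is everywhere self-adjoint with a multiple eigenvalue. Then, on some nonempty open subset, there are an eigenvalue $\mu(x)$ and a nowhere zero vector field along which $\mu$ and $G(x)-\mu x$ are constant.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is holomorphic, of constant multiplicity $m\geq2$ and constant Jordan type. It suffices to find a field of eigenvectors annihilated by $d\mu$, which is immediate if the eigenspace has dimension at least two.

Otherwise there is one Jordan block. Let $\pi$ be its spectral projector. At a point $x$, choose a basis $e_0,\dots,e_{m-1}$ of the block with $(N-\mu)e_i=e_{i-1}$, $e_{-1}=0$ and $\langle e_i,e_j\rangle=\delta_{i+j,m-1}$. Since $G$ is locally a gradient, the numbers $t_{kij}=\langle(\partial_{e_k}N)e_i,e_j\rangle$ are symmetric in all three indices. Put $\mu_0=\mu(x)$ and differentiate the identity
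\begin{equation*}
\tr\left((N-\mu_0)^{k+1}\pi\right)=m(\mu-\mu_0)^{k+1}
\end{equation*}
along $e_k$. The derivative of $\pi$ is block off-diagonal and does not contribute, so
\begin{equation*}
\sum_{i+j=m-1-k}t_{kij}=m\,d\mu(e_0)\,\delta_{k0}.
\end{equation*}
Summing over all triples with $i+j+k=m-1$ and using the symmetry, we obtain
\begin{equation*}
0=\sum k\,t_{kij}=\frac{m-1}3\sum t_{kij}=\frac{m(m-1)}3\,d\mu(e_0).\qedhere
\end{equation*}
\end{proof}

For general $s$ and $\beta$, the space $T_\beta=\{\xi\mid\sigma_\xi\beta=0\}$ has dimension $2g-1$. Define
\begin{equation}
M(\omega)\colon T_\beta\oplus\CC\to V\oplus W,\qquad(\xi,c)\mapsto(\tau_\xi\omega,\ \Phi_\xi^\beta\omega+c\omega).
\end{equation}
Its determinant is a nonzero constant times $\Delta(\,\cdot\,,\beta)$. We give $V\oplus W$ the symmetric form $\langle(v,\omega),(u,\eta)\rangle=v(\eta)+u(\omega)$.

\begin{proposition}\label{prop:beta}
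For general $s$ and $\beta$ there are a basis $e_1,\dots,e_{2g}$ of $T_\beta\oplus\CC$, an orthonormal basis $m_1,\dots,m_{2g}$ of $V\oplus W$, and vectors $u_1,\dots,u_{2g}\in V$ such that
\begin{equation}
M(\omega)e_i=u_i(\omega)m_i.
\end{equation}
Any $g$ of the $u_i$ are independent, and each $u_i^2$ is of the form $\tau_\xi$. In particular $\Delta(\,\cdot\,,\beta)$ has no repeated factor.
\end{proposition}

\begin{proof}
On $T_\beta\oplus\CC$, the symmetry of \eqref{eq:sym} reads
\begin{equation*}
\langle M(\eta)e,M(\omega)e'\rangle=\langle M(\omega)e,M(\eta)e'\rangle.
\end{equation*}
So if $M(\omega_0)$ is invertible, the operators $N(\omega)=M(\omega)M(\omega_0)^{-1}$ are self-adjoint and commute.

Let $Y$ be the fiber of $\sigma\beta$ through a generic point where $\Delta(\omega_0,\beta)\neq0$. On $Y\times\CC$, the map $M(\omega)$ is the differential of $G_\omega=(\tau\omega,\Phi^\beta\omega+c\omega)$, and $x=G_{\omega_0}$ is a local coordinate system. Take $\omega_1$ independent of $\omega_0$. Suppose that $N(\omega_1)$ had a multiple eigenvalue everywhere. Then Lemma \ref{lem:hessian} would give a curve, passing over a generic point, on which $G_{\omega_1-\mu\omega_0}$ is constant for a constant $\mu$. Its projection to $Y$ would be a curve in a fiber of $f_{\omega_1-\mu\omega_0,\beta}$, against Proposition \ref{prop:finite}.

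Hence $N(\omega_1)$ has simple spectrum for general $s,\beta$, and all the $N(\omega)$ are diagonal in one orthonormal basis $m_i$. This gives $e_i$ and $u_i$. Since $m_i$ is not isotropic, its $V$-component is nonzero. So if $e_i=(\xi,c)$, the symmetry of $\tau_\xi$ makes it a nonzero multiple of $u_i^2$. Finally, by Lemma \ref{lem:corank}, the locus in $\PP(W)=\PP^{g-1}$ where $M(\omega)$ has corank at least $g$ is empty. So no hyperplane contains $g$ of the $u_i$.
\end{proof}

\begin{lemma}\label{lem:branch}
Let $s$ be general and let $\xi$ be special, with $\tau_\xi=v^2$ and $\sigma_\xi=0$. Then for every $\beta$ there is $x\in W$ such that $\Phi_\xi^\beta$ differs by a scalar from the map $\omega\mapsto v(\omega)x$. For general $\beta$ we have $v(x)\neq0$.
\end{lemma}

\begin{proof}
Let $\alpha\colon v^\perp\to W$ be the restriction of $\Phi^\beta_\xi$. The symmetry of \eqref{eq:sym} gives
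\begin{equation}\label{eq:minors}
\tau_\zeta(\eta,\alpha\omega)=\tau_\zeta(\omega,\alpha\eta)\qquad\text{for all }\zeta\in T\text{ and }\omega,\eta\in v^\perp.
\end{equation}
Suppose that $\alpha$ has no eigenvector. For a basis $\omega_i$ of $v^\perp$, the $2\times(g-1)$ matrix with columns $(\omega_i,\alpha\omega_i)$ is then $1$-generic. Its minors span the $\binom{g-1}2$ quadrics containing a rational normal curve in $\PP(V)$ \cite[Chapter 6]{Ei}. They annihilate every $\tau_\zeta$, so $n\leq2g-1$, which is false.

Thus $\alpha\omega=k\omega$ for some $\omega\neq0$, and \eqref{eq:minors} gives $\tau_\zeta(\omega,\alpha\eta-k\eta)=0$. Each of the $2g$ vectors $u_i$ of Proposition \ref{prop:beta} is therefore annihilated by $\omega$ or by $\alpha\eta-k\eta$. Two hyperplanes contain at most $2g-2$ of them, so $\alpha\eta=k\eta$ for all $\eta\in v^\perp$. This proves the first assertion.

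For general $\beta$ we now have $M(\omega)(\xi,-k)=v(\omega)\,(v,x)$. As the $u_i$ are pairwise independent, $(\xi,-k)$ is a multiple of one $e_i$. So $(v,x)$ is a nonzero multiple of $m_i$, and its square $2v(x)$ is nonzero.
\end{proof}

\subsection{Fixing a form on $A$}

For $\omega\neq0$ put $T_\omega=\{\xi\mid\tau_\xi\omega=0\}$ and $\overline W=W/\CC\omega$. The spaces $E=\omega^\perp\oplus W'$ and $E^*=\overline W\oplus V'$ are dual, of dimension $m=g+h-1$. For $\eta\in\overline W$ and $\beta\in W'$ define
\begin{align}
Q(\eta)\colon T_\omega&\to E,&\xi&\mapsto(\tau_\xi\eta,\ -X_\xi(\omega,\eta)),\\
R(\beta)\colon T_\omega&\to E^*,&\xi&\mapsto(\Phi^\beta_\xi\omega,\ \sigma_\xi\beta).
\end{align}
Their kernels are those of $df_{\langle\omega,\eta\rangle}$ and $df_{\omega,\beta}$. On $T_\omega$, the symmetry of \eqref{eq:sym} reads
\begin{equation}\label{eq:QR}
\langle Q(\eta)\xi,R(\beta)\zeta\rangle=\langle Q(\eta)\zeta,R(\beta)\xi\rangle.
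\end{equation}
For general $s$ and $\omega$ we have $\dim T_\omega=m$, and $\det R$ is a nonzero constant times $\Delta(\omega,\cdot\,)$.

\begin{proposition}\label{prop:curve}
For general $s$, the positive-dimensional part of the special locus in $\PP(V)$, with its reduced structure, is a curve $\Gamma$ of degree $m$. For general $\omega$, the special vectors $\xi_1,\dots,\xi_m$ over the points of $\Gamma\cap\omega^\perp$ form a basis of $T_\omega$, and we can write
\begin{equation}\label{eq:eigen}
\tau_{\xi_j}=v_j^2,\quad\sigma_{\xi_j}=w_j^2,\quad Q(\eta)\xi_j=v_j(\eta)a_j,\quad R(\beta)\xi_j=w_j(\beta)b_j,
\end{equation}
where $\langle a_i,b_j\rangle\neq0$ if and only if $i=j$. Any $g-1$ of the $v_j$ are independent, and so are any $h$ of the $w_j$.
\end{proposition}

Note that the first component of $a_j$ is $v_j$, and the second component of $b_j$ is $w_j$.

\begin{proof}
We divide the proof into three steps.

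\emph{Step 1: commuting operators.} By Lemma \ref{lem:corank}, for general $\omega$ the loci where $Q$ and $R$ have corank at least $k$ have codimension at least $k$ in $\PP(\overline W)$ and $\PP(W')$. Choose $Q(\eta_0)$ and $R(\beta_0)$ invertible, and put
\begin{equation*}
N(\eta)=Q(\eta_0)^{-1}Q(\eta),\qquad N'(\beta)=R(\beta_0)^{-1}R(\beta).
\end{equation*}
By \eqref{eq:QR}, these are self-adjoint for the nondegenerate symmetric form $\langle Q(\eta_0)\cdot,R(\beta_0)\cdot\rangle$, and every $N(\eta)$ commutes with every $N'(\beta)$. A general pencil misses the corank two locus. So for general $\eta$ and $\beta$, all eigenspaces of $N(\eta)$ and of $N'(\beta)$ are lines. The centralizer of such an operator consists of the polynomials in it. Hence all the operators lie in one commutative algebra, which is generated by a general $N(\eta)$ and also by a general $N'(\beta)$.

It follows that $T_\omega$ is an orthogonal sum of Jordan blocks, each with one line of common eigenvectors. An eigenvector is isotropic exactly when its block has size at least two. For an eigenvector $\xi$ we have $Q(\eta)\xi=v(\eta)a$ and $R(\beta)\xi=w(\beta)b$, with $v,w,a,b$ nonzero. Different blocks give different points $[v]$ and different points $[w]$. By symmetry, $\tau_\xi$ is a nonzero multiple of $v^2$ and $\sigma_\xi$ is a multiple of $w^2$.

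\emph{Step 2: the eigenvectors are special.} We know that $X_\xi(\omega,v^\perp)=0$. Consider an irreducible family of triples $([\omega],[\xi],U)$, where $\omega$ is general, $\xi\in T_\omega$ is an eigenvector, and $U$ is any plane with $\omega\in U\subseteq v^\perp$. It has dimension $(g-1)+(g-3)=\dim\operatorname{Gr}(2,W)$. Since $\xi\in\ker df_U$, its image in the Grassmannian is not dense, so the fibers have positive dimension. For a general triple $\ker df_U=\CC\xi$, by the codimension bound in Step 1. Along the fiber through this triple, $[\xi]$ is therefore fixed while $[\omega]$ moves in $\PP(U)$. Hence $X_\xi(U,v^\perp)=0$. As $U$ contains a general element of $v^\perp$, the vector $\xi$ is special.

Conversely, a special vector in $T_\omega$ is an eigenvector of every $N(\eta)$. So a general hyperplane meets the special locus in a nonempty finite set, with one point for each block. This shows that $\Gamma$ is a curve. If an eigenvector had $\sigma_\xi=0$, Lemma \ref{lem:branch} would give $R(\beta)\xi=0$ for all $\beta$. Thus $\sigma_\xi\neq0$, and $[w]$ depends only on the point $[v]\in\Gamma$.

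\emph{Step 3: the blocks have size one.} Suppose that the blocks belonging to a component $\Gamma'$ have size at least two. Then $w(\beta)^2$ divides $\Delta(\omega,\beta)$, for general $\omega$. By Proposition \ref{prop:beta}, every repeated irreducible factor of $\Delta$ is a polynomial in $\beta$ alone. So $[w]$ is constant on $\Gamma'$. Different blocks have different $[w]$, so $\Gamma'$ is a line. On this line $\sigma_\xi=\varepsilon w^2$, where $\varepsilon$ is a quadratic form in $v$. Let $v_0$ be a zero of $\varepsilon$.

Parametrize the line by $v(t)=v_0+tv_1$, and write $v(t)^2=\tau_{\xi(t)}$ with $\xi(t)=\zeta_0+t\zeta_1+t^2\zeta_2$. Fix a general $\beta$ and put $\Phi_i=\Phi^\beta_{\zeta_i}$. By Lemma \ref{lem:branch}, after adding a scalar we have $\Phi_0\omega=v_0(\omega)x$, with $k=v_0(x)\neq0$. Choose $\omega_0,\omega_1$ with $v_i(\omega_j)=\delta_{ij}$, and put $y=\sigma_{\zeta_1}(\beta,X_{\zeta_0}(\omega_1,\omega_0))$. The symmetry of \eqref{eq:sym} in $\zeta_1,\zeta_0$, for $\omega=\omega_1$ and $\eta=\omega_0$, gives
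\begin{equation*}
v_0(\Phi_1\omega_1)=y-k.
\end{equation*}
Taking now $\omega=\omega_1-t\omega_0\in v(t)^\perp$, we find
\begin{equation*}
\langle Q(\omega_0)\xi(t),R(\beta)\xi(t)\rangle=t\left(v_0(\Phi_1\omega_1)-k-y\right)+O(t^2)=-2kt+O(t^2).
\end{equation*}
But $\xi(t)$ is isotropic for general $t$ and general $\omega\in v(t)^\perp$, so by continuity the left side vanishes identically. This is a contradiction.

Thus there are $m$ blocks, and \eqref{eq:eigen} follows after rescaling. The independence statements hold because $Q$ never has corank at least $g-1$ on $\PP(\overline W)=\PP^{g-2}$, and $R$ never has corank at least $h$ on $\PP(W')=\PP^{h-1}$.
\end{proof}

\section{The double cover and its periods}\label{sec:cover}

So far $\Gamma$ could be reducible or singular. Let $C$ be its normalization. To finish the proof we proceed as follows.
\begin{enumerate}
\item We realize $W$ and $W'$ as rational differentials on a double cover of $C$, and compute how they vary with $s$.
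\item We show that these differentials have no poles, and that the double cover is a canonical curve.
\item We identify their periods with those of $A$ and $B$.
\end{enumerate}

\subsection{A variational formula}

Near a general point of $C$, with local parameter $t$, choose $\xi(t),v(t),w(t)$ holomorphically so that $\tau_\xi=v^2$ and $\sigma_\xi=w^2$. A dot will denote the derivative in $t$. By Proposition \ref{prop:curve} and continuity, there is a nonzero $\kappa\in V/\CC v$ such that, for all $\omega\in v^\perp$,
\begin{equation}\label{eq:kappa}
v(\eta)\,v(\Phi^\beta_\xi\omega)-w(\beta)\,w(X_\xi(\omega,\eta))=\kappa(\omega)\,v(\eta)\,w(\beta).
\end{equation}
Indeed the left side is $\langle Q(\eta)\xi,R(\beta)\xi\rangle$, and $\kappa(\omega)=\langle a,b\rangle$.

\begin{lemma}
The vector $\kappa$ is proportional to $\dot v$ modulo $v$.
\end{lemma}

\begin{proof}
Let $\omega$ annihilate $v(t)$ and $v(t')$, where $t'\neq t$. By \eqref{eq:QR}, the linear form $\eta\mapsto\langle Q(\eta)\xi(t),R(\beta)\xi(t')\rangle$ vanishes on both $v(t)^\perp$ and $v(t')^\perp$, so it is zero. Letting $t'\to t$, we see that $\kappa$ vanishes on $\langle v,\dot v\rangle^\perp$.
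\end{proof}

Replacing $(v,w)$ by $(c_1v,c_2w)$, with $c_1^2=c_2^2$, multiplies $\kappa$ by $c_1c_2$. So the condition
\begin{equation}\label{eq:normal}
\kappa\equiv\dot v\pmod v
\end{equation}
determines $w$ uniquely and $v$ up to sign. We impose it from now on. Then $v\,dt$ and $w\,dt$ do not depend on the parameter. Hence $w\,dt$ is a rational $V'$-valued differential on $C$. The choice of sign defines a smooth, possibly disconnected, double cover $\widetilde C\to C$, on which $v\,dt$ is an anti-invariant rational $V$-valued differential.

These constructions are intrinsic, once we identify $W,W'$ with $F_s,F'_s$. Indeed, being special is a condition on $\tau_\xi$ and on the numbers $\delta\nu(\xi\otimes\hat\omega\wedge\hat\eta\otimes w_0)$, for $\omega,\eta\in v^\perp$ and $w_0\in V'$. The left side of \eqref{eq:kappa} is $\delta\nu(\xi\otimes\Omega)$ for
\begin{equation*}
\Omega=v(\eta)\,\hat\omega\wedge v\otimes\hat\beta-w(\beta)\,\hat\omega\wedge\hat\eta\otimes w.
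\end{equation*}
So, after shrinking $S$ and passing to a finite cover, the curves $\Gamma,C,\widetilde C$, their components and the two differentials form algebraic families. We may assume that $C$ and $\widetilde C$ are smooth over $S$, and that branch points, poles and intersections of components form sections, with constant pole orders.

We first compute the variation along a fiber of $\tau\omega$, for general $\omega$. Its tangent spaces are the $T_\omega$. Let $p_1,\dots,p_m$ be the points of $\Gamma\cap\omega^\perp$, and put
\begin{equation}\label{eq:frame}
\rho_j=\dot v(p_j)(\omega),\qquad\xi_j=\frac{\xi(p_j)}{\rho_j},\qquad v_j=\frac{v(p_j)}{\sqrt{\rho_j}},\qquad w_j=\frac{w(p_j)}{\sqrt{\rho_j}}.
\end{equation}
By \eqref{eq:normal}, the vectors $a_j$ and $b_j$ of \eqref{eq:eigen} are then dual bases. Thus $\sum a_j\otimes b_j$ is the identity of $E$. Its component in $\omega^\perp\otimes V'$ vanishes, which means that
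\begin{equation}\label{eq:trace}
\sum_{j=1}^mv_j\otimes w_j=0.
\end{equation}
The next lemma gives equations of Darboux--Egorov type, familiar from Hurwitz spaces \cite{Du}.

\begin{lemma}\label{lem:darboux}
For $i\neq j$ we have $\xi_iv_j=\gamma_{ij}v_i$ and $\xi_iw_j=\gamma'_{ij}w_i$, where $\gamma_{ij}=\gamma_{ji}$ and $\gamma'_{ij}=\gamma'_{ji}$.
\end{lemma}

\begin{proof}
On the fiber, $Q$ and $R$ are closed vector-valued one-forms. Writing $[\xi_i,\xi_j]=\sum c_k\xi_k$, we get
\begin{align*}
\xi_i(v_j\otimes a_j)-\xi_j(v_i\otimes a_i)&=\textstyle\sum c_k\,v_k\otimes a_k,\\
\xi_i(w_j\otimes b_j)-\xi_j(w_i\otimes b_i)&=\textstyle\sum c_k\,w_k\otimes b_k.
\end{align*}
Pair the first identity with $b_k$, for $k\neq i,j$. Since $v_i,v_j,v_k$ are independent, we obtain $c_k=0$ and $\langle\xi_ia_j,b_k\rangle=0$. Then pair the second with $a_k$. Since $w_i,w_j$ are independent, we obtain $\langle a_k,\xi_ib_j\rangle=0$. Therefore
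\begin{equation*}
\xi_ia_j=\gamma_{ij}a_i+\varepsilon a_j,\qquad\xi_ib_j=\gamma'_{ij}b_i+\varepsilon'b_j,
\end{equation*}
with $\varepsilon+\varepsilon'=0$ because $\langle a_j,b_j\rangle=1$. Taking components, the same formulas hold with $v,w$ in place of $a,b$. Substitute them, together with the formulas with $i,j$ exchanged, in the two identities. Comparing coefficients gives the symmetry of $\gamma$ and $\gamma'$, and $2\varepsilon=c_j=2\varepsilon'$. Hence $\varepsilon=\varepsilon'=0$.
\end{proof}

Now choose local parameters on the total space of $C$ near two points $p$ and $q$, and use the letters $p,q$ also for their values. Let $D_q$ be the derivative in the direction $\xi(q)$, taken with the parameter $p$ fixed.

\begin{proposition}\label{prop:rauch}
Let $p$ and $q$ vary on components of $\Gamma$, not both on the same line. There are unique meromorphic functions $K,K',f$ such that
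\begin{equation}\label{eq:rauch}
\begin{split}
D_qv(p)&=K(p,q)\,v(q)+\partial_p\bigl(f(p,q)\,v(p)\bigr),\\
D_qw(p)&=K'(p,q)\,w(q)+\partial_p\bigl(f(p,q)\,w(p)\bigr).
\end{split}
\end{equation}
Moreover $K(p,q)=K(q,p)$ and $K'(p,q)=K'(q,p)$.
\end{proposition}

\begin{proof}
For general $p,q$, the vectors $v(p),\dot v(p),v(q)$ are independent, and a general $\omega$ vanishing at $p$ and $q$ is general in $W$. Apply Lemma \ref{lem:darboux} with $p=p_j$ and $q=p_i$. Let $-f$ be the velocity of the point $p_j$ along $\xi(q)$, and let $2k$ be the logarithmic derivative of $\rho_j$ along $\xi(q)$. We get
\begin{equation}\label{eq:pre}
(D_qv-f\dot v-kv)(p)=Kv(q),\qquad(D_qw-f\dot w-kw)(p)=K'w(q),
\end{equation}
where $K=\gamma_{ij}\sqrt{\rho_i}\sqrt{\rho_j}$ and $K'=\gamma'_{ij}\sqrt{\rho_i}\sqrt{\rho_j}$ are symmetric. By Cramer's rule, the first equation determines $f,k,K$ as meromorphic functions of $p,q$, independent of $\omega$. The second then determines $K'$.

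By definition of $k$ we have $(D_q\dot v-f\ddot v)(\omega)=2k\rho_j$. On the other hand, differentiating the first equation of \eqref{eq:pre} in $p$ and evaluating on $\omega$ gives $(D_q\dot v-f\ddot v)(\omega)=(\partial_pf+k)\rho_j$. Hence $k=\partial_pf$.
\end{proof}

A change of parameter adds to $D_q$ a Lie derivative along the curve, which only changes the exact terms in \eqref{eq:rauch}. So $K\,dp\,dq$ and $K'\,dp\,dq$ are well-defined rational bidifferentials, on components of $\widetilde C\times\widetilde C$ and of $C\times C$ respectively.

\subsection{Absence of poles}

We will rule out degenerate curves by the following observation.

\begin{lemma}\label{lem:noline}
There is no local holomorphic field $\xi$ of special vectors on $S_0$ with $\tau_\xi=u^2$ and $\xi u\in\CC u$.
\end{lemma}

\begin{proof}
The point $[u]$ would be constant on the integral curve through a generic point. This curve would lie in a fiber of $f_U$ for any plane $U\subseteq u^\perp$, against Proposition \ref{prop:finite}.
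\end{proof}

If $u=cv$ is another local lift of $\Gamma$, we write $D_q^0$ for the derivative along the special vector with $\tau_\xi=u(q)^2$. Let $\ell_p\subseteq V$ be the plane corresponding to the tangent line at $p$. It is defined at every point of $C$ and varies holomorphically. Proposition \ref{prop:rauch} gives
\begin{equation}\label{eq:modtangent}
D_q^0u(p)\equiv K_0(p,q)\,u(q)\pmod{\ell_p},
\end{equation}
where $K_0(p,q)=c(p)c(q)K(p,q)$ is again symmetric.

\begin{lemma}\label{lem:notlines}
The curve $\Gamma$ is not a union of lines.
\end{lemma}

\begin{proof}
Suppose that it is. The nonzero differential $w\,dt$ has a pole $o$ on a line $L\subseteq\Gamma$. Let $\omega$ approach a general form vanishing at $o$. The term of \eqref{eq:trace} belonging to $L$ is $(v/\dot v(\omega))\otimes w$. It is unbounded, because its first factor does not depend on the scaling of $v$ and has a nonzero limit. The terms belonging to lines that miss $o$ stay bounded. So a second line $L'\subseteq\Gamma$ passes through $o$.

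Choose affine-linear lifts $u(p)$ of $L$ and $u(q)$ of $L'$, both equal at the origin to one lift $u_o$ of $o$. By \eqref{eq:modtangent}, $K_0$ is affine-linear in $p$. By symmetry it is also affine-linear in $q$, so it is regular at $q=0$. Setting $q=0$ and then $p=0$, we find that $D^0_ou_o$ lies in the plane of $L$. In the same way it lies in the plane of $L'$. So it is a multiple of $u_o$, against Lemma \ref{lem:noline}.
\end{proof}

\begin{lemma}\label{lem:nopole}
Over a component of $\Gamma$ which is not a line, the differentials $v\,dt$ and $w\,dt$ are holomorphic on $\widetilde C$.
\end{lemma}

\begin{proof}
Since $\xi\mapsto\tau_\xi$ is injective, $w^2$ is a linear function of $v^2$. So it is enough to treat $v$. Suppose that $v\,dt$ has a pole over $o\in C$, and take a parameter $t$ vanishing on the section $o$. Then $v=t^{-k}u$, with $u$ holomorphic, $u(0)\neq0$ and $k\in\frac12\mathbb Z$. Having a pole on $\widetilde C$ means that $k\geq1$. For $p,q$ near $o$, formula \eqref{eq:rauch} becomes
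\begin{equation}\label{eq:nearpole}
D^0_qu(p)=K_0(p,q)\,u(q)+p^k\partial_p\bigl(p^{-k}f_0(p,q)\,u(p)\bigr),
\end{equation}
where $K_0=p^kq^kK$ and $f_0=q^{2k}f$ are meromorphic near $(0,0)$.

We claim that $K_0(0,q)$ is holomorphic at $q=0$. By \eqref{eq:modtangent} and symmetry, on the polar divisor of $K_0$ we have $u(q)\in\ell_p$ and $u(p)\in\ell_q$. Off the diagonal this means $\ell_p=\ell_q$, and an irreducible complex curve which is not a line has only finitely many bitangents. So the polar divisor is supported on the diagonal. The pole has order at most two, since $u(q)$ vanishes modulo $\ell_p$ to order exactly two at a general point of the diagonal. Thus
\begin{equation*}
K_0=\frac{\phi(p,q)}{(p-q)^2},\qquad K=\frac{\psi(p,q)}{(p-q)^2},\qquad\psi=p^{-k}q^{-k}\phi,
\end{equation*}
with $\phi$ holomorphic and symmetric. Taking the residue of \eqref{eq:rauch} at $p=q$ gives $(\partial_p\psi)(q,q)=0$. By symmetry $\psi(q,q)$ is constant, so $\phi(q,q)=O(q^2)$. The linear part of $\phi$ is a multiple of $p+q$, so $\phi$ vanishes to order at least two at the origin. This proves the claim.

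Fix a general small $q$. The last term of \eqref{eq:nearpole} is holomorphic at $p=0$, because the other two are. If $f_0$ had order $j\leq0$ there, this term would have a pole of order $1-j$, since $j\neq k$. So $f_0(0,q)=0$, and the value of the last term at $p=0$ is a multiple of $u(0)$. Hence
\begin{equation*}
D_q^0u(0)\equiv K_0(0,q)\,u(q)\pmod{u(0)}.
\end{equation*}
Letting $q\to0$ and using the claim, we get $D_0^0u(0)\in\CC u(0)$, against Lemma \ref{lem:noline}.
\end{proof}

\begin{proposition}\label{prop:canonical}
The curve $\widetilde C$ is connected and nonhyperelliptic of genus $g+h$. The differentials $v\,dt$ and $w\,dt$ identify $W$ with $H^0(\widetilde C,\Omega^1)^-$ and $W'$ with $H^0(C,\Omega^1)$. The form $v\,dt$ has no zeros on $\widetilde C$, and the vectors $\xi(p)$ span $T$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:notlines} there is a component $\Gamma'$ of degree $d\geq2$. By Lemma \ref{lem:nopole}, the elements of $W$ and $W'$ give holomorphic differentials on the part of $\widetilde C$ above it. The residue theorem for $\eta\beta/\omega$, with $\omega$ general, gives
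\begin{equation*}
\sum_{p_j\in\Gamma'}v_j\otimes w_j=0.
\end{equation*}
So evaluation at these $d$ points maps $\overline W$ and $W'$ onto orthogonal subspaces of $\CC^d$. By Proposition \ref{prop:curve} their dimensions are $\min(d,g-1)$ and $\min(d,h)$. The sum of these is at most $d$, which forces $d\geq g-1+h=m$. Hence $\Gamma=\Gamma'$ is irreducible. The $v(p)$ span $V$ and the $w(p)$ span $V'$, so $W$ and $W'$ embed in the spaces of anti-invariant and of invariant differentials.

If $\widetilde C$ were disconnected, $v\,dt$ would be a holomorphic differential on $C$. The residue theorem for $\eta\eta'/\omega$ would then give $\sum v_j^2=0$, which is impossible because the $\xi_j$ are independent. So $\widetilde C$ is connected, of genus at least $g+h$.

The map $[v:w]\colon\widetilde C\to\PP^{g+h-1}$ is birational onto a nondegenerate curve. This curve does not meet $\PP(V')$, because $w^2$ is a linear function of $v^2$. So its degree is $2m=2(g+h)-2$. Castelnuovo's bound \cite[Chapter III]{ACGH} shows that the genus is at most $g+h$. Hence the map is the canonical one, and $\widetilde C$ is not hyperelliptic. A zero of $v\,dt$ would also be a zero of $w\,dt$, and so a base point of the canonical system, which does not exist.

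The genus of $C$ is $h$, and by the Hurwitz formula there are $r=2(g+1-h)$ branch points. By Noether's theorem, $\Sym^2W\oplus\Sym^2W'$ surjects onto the invariant quadratic differentials on $\widetilde C$. So the pairs $(v(p)^2,w(p)^2)$ span a space of dimension $3h-3+r=n$.
\end{proof}

\subsection{Conclusion}

It remains to compare the periods.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound is contained in Proposition \ref{prop:finite}. Suppose that it is attained and that $h\geq2$, and consider the family of covers in Proposition \ref{prop:canonical}. Since $r\geq0$, we have $h\leq g+1$. For a locally constant class $\gamma\in H_1(\widetilde C,\mathbb Z)$, put
\begin{equation*}
\pi_\gamma=\int_\gamma v\,dt\in V,\qquad\pi'_\gamma=\int_\gamma w\,dt\in V'.
\end{equation*}
Take for $t$ a rational function on the total space of $C$, and move a representative of $\gamma$ keeping its image under $t$ fixed. Then \eqref{eq:rauch} gives, for general $q$,
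\begin{equation}\label{eq:periods}
\xi(q)\pi_\gamma=k_\gamma(q)\,v(q),\qquad\xi(q)\pi'_\gamma=k'_\gamma(q)\,w(q),
\end{equation}
where $k_\gamma(q)=\int_\gamma K(p,q)\,dp$ and $k'_\gamma(q)=\int_\gamma K'(p,q)\,dp$.

The left sides of \eqref{eq:periods} are linear in $v(q)^2$. So they are invariant holomorphic quadratic differentials on $\widetilde C$, with vector values. Since $v\,dt$ has no zeros, $k_\gamma\,dq$ is a holomorphic anti-invariant differential. Since $w\,dt$ has no zeros on $C$, the form $k'_\gamma\,dq$ is a differential on $C$ with at most simple poles at the branch points.

These poles do not occur. The second formula of \eqref{eq:rauch} shows that $K'$ has no residues in $p$, for general $q$. By symmetry it has no residues in $q$, for general $p$. Given a branch point $b$, represent the image of $\gamma$ in $C$ by a cycle whose product with $\{b\}$ misses all polar components of $K'$ and $f$ other than $C\times\{b\}$. Integrating over this cycle, we see that $k'_\gamma\,dq$ has no residue at $b$.

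By Proposition \ref{prop:canonical} there are unique holomorphic maps $c_\gamma\colon S_0\to W$ and $c'_\gamma\colon S_0\to W'$ with $k_\gamma(q)=v(q)(c_\gamma)$ and $k'_\gamma(q)=w(q)(c'_\gamma)$. The $\xi(q)$ span $T$, so \eqref{eq:periods} becomes
\begin{equation*}
d\pi_\gamma=d\tau\,c_\gamma,\qquad d\pi'_\gamma=d\sigma\,c'_\gamma.
\end{equation*}
Differentiating the first equation gives $\tau_{\xi(p)}(\xi(q)c_\gamma)=\tau_{\xi(q)}(\xi(p)c_\gamma)$. The two sides are multiples of the independent vectors $v(p)$ and $v(q)$, so both vanish. As the $v(p)$ span $V$, it follows that $c_\gamma$ is constant. The same argument applies to $c'_\gamma$.

Thus $\pi_\gamma-\tau c_\gamma$ is constant. This means that $\pi_\gamma(\omega)$ is the value of a constant linear form on $H_\CC$ at $\hat\omega=\omega+\tau\omega$, and similarly for $\pi'_\gamma$. So the algebraic isomorphisms $F\cong H^0(\widetilde C,\Omega^1)^-$ and $F'\cong H^0(C,\Omega^1)$ extend, over a ball, to flat maps
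\begin{equation*}
\Pi\colon H_\CC\to H^1(\widetilde C,\CC)^-,\qquad\Pi'\colon H'_\CC\to H^1(C,\CC).
\end{equation*}
On a dense open subset of $S$, the bundles underlying $H$ and $H'$ are spanned by sections of $F$ and $F'$ and their first derivatives. So $\Pi$ and $\Pi'$ are algebraic, and they are flat on the whole of this open subset.

The local system $H$ is absolutely irreducible, so $\Pi$ is an isomorphism. By Schur's lemma, a nonzero multiple of $\Pi$ is defined over $\QQ$. It preserves the Hodge filtrations, and hence $A$ is isogenous to the Prym variety.

An isogeny class contains only countably many polarized abelian varieties. So $S\to\mathcal R_{h,r}$ is generically finite, and it is dominant because the dimensions agree. In particular $S$ dominates $\mathcal M_h$, and the local system $H^1(C)$ is absolutely irreducible. Then $\Pi'$ is surjective, hence an isomorphism. As before, a multiple of it gives an isogeny between $B$ and $J(C)$.
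\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prym}]
Assume the first condition. Up to isogeny, a very general $A\in Z$ is the Prym variety of a very general \'etale double cover of a curve $C$ of genus $g+1$. Take $B=J(C)$, which is simple and of larger dimension than $A$, and apply Proposition \ref{prop:ceresa}.

Assume the second condition. Spread out $A$, $B$ and the cycle to a family over a smooth connected variety dominating $Z$, and restrict it to a multisection through a very general point. We obtain a family as in Theorem \ref{thm:main}, generically finite over $Z$. Then
\begin{equation*}
3g\leq\dim Z\leq2g+h-1\leq3g,
\end{equation*}
so equality holds, $h=g+1$ and $r=0$. The isogeny between $A$ and the Prym variety respects the polarizations up to a scalar, because a very general $A$ has Picard number one. Hence $Z$ lies in the image of $\mathcal P_g$ under a Hecke correspondence, and it is a component of this image since $\dim\mathcal P_g\leq3g$.
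\end{proof}

\begin{example}
Suppose that $S$ dominates $\mathcal A_g$, with $g\geq4$. Theorem \ref{thm:main} says that a non-torsion normal function in $J(A,B)$ requires
\begin{equation*}
h\geq\binom{g+1}2-2g+1=\binom{g-1}2.
\end{equation*}
For $g=4$ the minimum is $h=3$, and it is attained only by double covers of genus three curves with four branch points. For $g=5$ the minimum is $h=6$. Every family $B$ attaining it is isogenous to a family of Jacobians of genus six curves, which have an \'etale double cover with Prym variety isogenous to $A$. In this way the classical parametrization of $\mathcal A_5$ by Prym varieties is recovered from Hodge theory. For $g\geq6$ we have $\binom{g-1}2>g+1$, so the inequality is strict.
\end{example}

\end{document}
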